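\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BA}{\mathbb{A}}\newcommand{\BC}{\mathbb{C}}\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BR}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CF}{\mathcal{F}}\newcommand{\CL}{\mathcal{L}}\newcommand{\CO}{\mathcal{O}}\newcommand{\CV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fs}{\mathfrak{s}}\newcommand{\fu}{\mathfrak{u}}\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\Trd}{Trd}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
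\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the infinitesimal Guo-Jacquet trace formula: the case of $(GL_{p+q,D},GL_{p,D}\times GL_{q,D})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huajie Li's infinitesimal Guo-Jacquet trace formula. The modified kernel is an alternating sum over flags, and an explicit involution cancels its large terms in pairs. The argument needs no Siegel set, no partition of unity and no distribution on a Levi subgroup, and it applies to every truncation parameter. The same involution computes the regular semi-simple terms as weighted orbital integrals.
\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

The conjecture of Guo and Jacquet \cite{Guo} extends a theorem of Waldspurger by comparing periods of automorphic forms on general linear groups and on their inner forms. The relative trace formulae designed for this comparison involve divergent integrals. Li \cite{Li} regularised the linear version of one of them, in the following setting.

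Let $D$ be a central division algebra over a number field $F$ with ad\`ele ring $\BA$. Let $p,q\geq1$, $n:=p+q$, $G:=GL_{n,D}$ and $H:=GL_{p,D}\times GL_{q,D}$. The group $H$ acts by conjugation on the space $\fs$ of block off-diagonal matrices. Fix a quadratic character $\eta$ of $\BA^\times/F^\times$ and $s\in\BC$, and put
$$H^1:=\{x\in H(\BA):|\Nrd x|_\BA=1\},\quad [H]:=H(F)\bs H^1,\quad \chi(x):=\eta(\Nrd x)|\Nrd x_1|_\BA^s,$$
where $x=(x_1,x_2)$. Let $f$ be a Bruhat-Schwartz function on $\fs(\BA)$. The series $\sum_{X\in\fs(F)}f(x^{-1}Xx)$ is in general not integrable over $[H]$. Li replaces it by a sum of modified kernels $k^T_{f,\fo}(x)$, recalled in \eqref{Li}. Here $T\in\fa_0\simeq\BR^n$, and $\fo$ runs over the set $\CO$ of fibres of the reduced characteristic polynomial on $\fs(F)$, which are the fibres of the categorical quotient. The trace formula consists of three statements.

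\begin{thm}[see Theorem \ref{conv}]\label{A}
For every $T\in\fa_0$, we have $\displaystyle\sum_{\fo\in\CO}\int_{[H]}|k^T_{f,\fo}(x)\chi(x)|\,dx<\infty$.
\end{thm}

\begin{thm}[see Theorem \ref{exppol}]\label{B}
The integral $J^T_\fo(\eta,s,f):=\int_{[H]}k^T_{f,\fo}(x)\chi(x)\,dx$ is an exponential polynomial in $T\in\fa_0$. If $p=q$ and $s=0$, its purely polynomial part has degree at most $p-1$. If moreover $\fo$ consists of invertible matrices, for example if it is regular semi-simple, the integral is a polynomial.
\end{thm}

Let $J_\fo(\eta,s,f)$ be the constant term of the purely polynomial part, and $\hat f$ the Fourier transform of $f$.

\begin{thm}[see Theorem \ref{tf}]\label{C}
We have $\displaystyle\sum_{\fo\in\CO}J_\fo(\eta,s,f)=\sum_{\fo\in\CO}J_\fo(\eta,s,\hat f)$, and both sums converge absolutely.
\end{thm}

These results are \cite[Theorem 4.14, Corollary 5.9 and Theorem 7.1]{Li}, where $T$ is required to be sufficiently regular. The proof there follows Arthur \cite{Ar78} and Chaudouard \cite{Ch02}. It restricts Arthur's partition of unity from $G$ to $H$ by means of the canonical pairs of \cite{Ch18}, and compares Siegel sets of the two groups as in \cite{IY,Zy}. The kernel is then regrouped according to pairs of parabolic subgroups, decomposed twice more, and estimated root by root. Theorem \ref{B} is obtained from analogous distributions on all Levi subgroups and the functions $\Gamma_Q$ of \cite{Ar81}, and Theorem \ref{C} from an asymptotic comparison with a sharp cut-off. We know of no other proof. The recent work of Chaudouard and Li on the symmetric space refers to \cite{Li} for this case \cite[\S4.7]{CLi}.

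Our proof rests on one observation. A point $x\in H^1$ gives a degree to every subspace of $D^n$, and the modified kernel is an alternating sum over flags whose members have large enough degree. Given a flag $c$, maximise
$$\frac{\deg U}{\dim U\,(n-\dim U)}$$
over the subspaces $U$ which belong to $c$ or can be inserted in it. If the maximum $\mu$ is positive, \emph{inserting or deleting a maximiser changes neither $\mu$ nor the set of maximisers}. The flags therefore come in pairs of opposite signs, and one Poisson summation shows that each pair contributes $O(e^{-N\mu})$ for every $N$. This gives Theorem \ref{A}. A change of variables then shows that the derivatives of the integral in the truncation parameter span a finite-dimensional space, which gives Theorem \ref{B}. The identity behind Theorem \ref{C} holds flag by flag. Besides Fourier analysis and the Iwasawa decomposition, the only outside input is that $GL_r(D)\bs GL_{r,D}(\BA)^1$ has finite volume \cite{Bo63}.

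Several ingredients are borrowed. The degree and its supermodularity are those of Stuhler \cite{St} and Grayson \cite{Gr}, and Lemma \ref{inv} adapts the usual argument for the uniqueness of the Harder-Narasimhan filtration. Arthur's truncation is read in terms of degrees in \cite{Laf,We,Ch18,Yu}; over function fields, Yu \cite{Yu} also dispenses with the regularity of $T$. Cancelling parabolic subgroups that differ by one simple root is a familiar step once Arthur's partition has been applied (cf.\ \cite{BCZ}), and the splitting \eqref{split} is the rank one case of that in \cite{Ch02,Li} (cf.\ also \cite{Ch20}). For termwise Poisson summation on Lie algebras, see \cite[\S5]{Yu}. A different treatment of the combinatorial part of Arthur's argument, by convex polytopes, is given in \cite{AK}. What we add is a pairing defined directly on the terms of the kernel, with one number $\mu$ controlling all the estimates, and the resulting proof of Theorem \ref{B}.

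Sections \ref{not} and \ref{pair} express the kernel in terms of flags. Sections \ref{int}, \ref{dist} and \ref{trace} prove the three theorems. Section \ref{woi}, on which they do not depend, recovers Li's formula for the regular semi-simple terms. We do not revisit the non-equivariance formula of \cite[\S6]{Li}.

\section{\textbf{Notation}}\label{not}

\subsection{Measures and the compact subgroup}

Let $E:=D^n$ be the right $D$-vector space of columns and $\kappa:=\dim_\BQ D$. Subspaces of $E$ and their dimensions are taken over $D$. The archimedean and finite parts of an adelic point $x$ are $x_\infty$ and $x^\infty$. Adelic vector spaces and unipotent groups carry the Haar measure for which the rational points have covolume $1$. If $g$ acts linearly on an adelic vector space $U(\BA)$, we write $|g|_U$ for its module. On spaces of matrices the action is $Y\mapsto gYg^{-1}$.

As in \cite{Li}, $K$ is the standard maximal compact subgroup of $G(\BA)$. Its finite part is $GL_n(\widehat\CO_D)$ for a maximal order $\CO_D$. Its archimedean part is a product of unitary groups, for fixed identifications of the $D\otimes F_v$ with real, complex or quaternionic matrix algebras. Thus $K$ preserves $\widehat\CO_D^n$ and the Hilbert-Schmidt norm $\|\cdot\|$ on $E\otimes_\BQ\BR$. We scale this norm so that each coordinate copy of $\CO_D$ has covolume $1$. Linear maps are given the operator norm.

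\subsection{The degree of a subspace}

An element $x\in G(\BA)$ defines a lattice $L_x:=E\cap x^\infty\widehat\CO_D^n$ and a Euclidean norm $\|e\|_x:=\|x_\infty^{-1}e\|$. A subquotient $U/U'$ of $E$ inherits the lattice $(L_x\cap U)/(L_x\cap U')$ and the quotient norm. Let $\deg_x(U/U')$ be $-\kappa^{-1}$ times the logarithm of the covolume of this lattice. Then $\deg_x(U/U')=\deg_xU-\deg_xU'$, and transport of structure gives
\begin{equation}\label{deg}
\deg_{\delta xk}(\delta U)=\deg_xU,\qquad \deg_{gx}U=\deg_xU+\kappa^{-1}\log|g|_U
\end{equation}
for $\delta\in G(F)$, $k\in K$ and $g\in G(\BA)$ preserving $U(\BA)$. Coordinate subspaces have degree $0$ for $x=1$. In particular, $\deg_xE=0$ for $x\in H^1$.

\begin{lem}\label{lat}
Let $x\in G(\BA)$.
\begin{enumerate}
\item For every $C$, only finitely many subspaces have degree $\geq-C$.
\item If an isomorphism $X:S\to S'$ between subquotients of dimension $r\geq1$ maps the lattice of $S$ into that of $S'$, then $\deg_xS-\deg_xS'\leq r\log\|X\|_x$.
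\item For all subspaces $A,U$, we have $\deg_xA+\deg_xU\leq\deg_x(A\cap U)+\deg_x(A+U)$.
\end{enumerate}
\end{lem}

\begin{proof}
The exterior product of a basis of $L_x\cap U$ is a vector in an exterior power of $L_x$. It determines $U$ and has length $e^{-\kappa\deg_xU}$, whence (1). In (2), $X$ multiplies volumes by at most $\|X\|_x^{\kappa r}$, and the covolume of a lattice is at most that of any sublattice of finite index. For (3), apply (2) to $A/(A\cap U)\to(A+U)/U$, which has norm at most $1$.
\end{proof}

\section{\textbf{The symmetric pair}}\label{pair}

\subsection{Flags}

Write $E=V\oplus W$ with $V=D^p$ and $W=D^q$. The elements of $H$ preserve $V$ and $W$, and those of $\fs$ map each into the other. A subspace $U$ is \emph{graded} if $U=(U\cap V)\oplus(U\cap W)$. Its \emph{type} is then $[U]:=(\dim U\cap V,\dim U\cap W)$, and it is \emph{balanced} if these two numbers are equal. Let $\Theta$ be the set of types of graded subspaces other than $0$ and $E$. For $\theta\in\Theta$, let $|\theta|$ be the sum of its entries.

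A \emph{flag} is a possibly empty set $c=\{U_1\subsetneq\dots\subsetneq U_{l-1}\}$ of graded subspaces other than $U_0:=0$ and $U_l:=E$. Let $H_c\subseteq H$ and $\fs_c\subseteq\fs$ consist of the elements preserving every $U_j$. Let $N_c\subseteq H_c$ and $\fu_c\subseteq\fs_c$ be the kernels of their actions on $\bigoplus_jU_j/U_{j-1}$.

A flag is \emph{standard} if all $U_j\cap V$ and $U_j\cap W$ are spanned by initial segments of the standard bases. Each flag is $H(F)$-conjugate to exactly one standard flag. For standard $c$, let $E_j$ be the coordinate complement of $U_{j-1}$ in $U_j$, and $M_c$ the common stabiliser of the $E_j$ in $H$. Then $H(\BA)=N_c(\BA)M_c(\BA)(K\cap H(\BA))$.

\subsection{Invariants and Fourier transform}

The class in $\CO$ of $X\in\fs_c(F)$ depends only on $X$ modulo $\fu_c(F)$, because $X$ is block triangular. So we may define
$$k_{c,\fo}(x):=\sum_{X\in(\fo\cap\fs_c(F))/\fu_c(F)}\int_{\fu_c(\BA)}f(x^{-1}(X+Y)x)\,dY .$$
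This function is left $N_c(\BA)$-invariant, and $k_{\delta c,\fo}(\delta x)=k_{c,\fo}(x)$ for $\delta\in H(F)$.

The form $\langle X,Y\rangle:=\Trd(XY)$ on $\fs$ is non-degenerate and $H$-invariant, and $\fu_c^\perp=\fs_c$. For a fixed non-trivial character $\Psi$ of $\BA/F$, put $\hat f(Y):=\int_{\fs(\BA)}f(X)\Psi(\langle X,Y\rangle)\,dX$.

\subsection{The modified kernel}

Fix a minimal parabolic subgroup $P_0$ of $G$ containing the diagonal matrices. In Arthur's notation, the kernel of \cite[\S4]{Li} is
\begin{equation}\label{Li}
\begin{split}
k^T_{f,\fo}(x):=\sum_P(-1)^{\dim(A_P/A_G)}&\sum_{\delta\in(P\cap H)(F)\bs H(F)}\widehat\tau_P(H_P(\delta x)-T_P)\\
&\times\sum_{X\in\fm_P(F)\cap\fo}\int_{(\fn_P\cap\fs)(\BA)}f((\delta x)^{-1}(X+Y)\delta x)\,dY .
\end{split}
\end{equation}
Here $P$ runs over the parabolic subgroups of $G$ containing the upper triangular subgroup of $H$, and $T_P$ is the projection to $\fa_P$ of $\omega T$, for any Weyl element $\omega$ with $\omega P_0\omega^{-1}\subseteq P$. Such a $P$ is the stabiliser of a standard flag $c_P$, and $(P,\delta)\mapsto\delta^{-1}c_P$ is a bijection onto the set of all flags.

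Identify $\fa_0$ with $\BR^n$ so that the real diagonal matrix with entries $e^{z_i}$ has image $z=(z_i)$. For a coordinate subspace $U$, let $z(U)$ be the sum of the corresponding coordinates of $z$. If $P$ contains the diagonal matrices and preserves $U$, then \eqref{deg} and the Iwasawa decomposition give
\begin{equation}\label{HP}
H_P(x)(U)=\deg_xU .
\end{equation}
Also $T_P(U)=T(U^0_{\dim U})$, where $U^0_r$ is the $P_0$-stable subspace of dimension $r$. Finally, $\widehat\tau_P(z)=1$ means that $z(U)>z(E)\dim U/n$ for all $U\in c_P$.

For $t\in\BR^\Theta$ and $x\in H^1$, put
\begin{equation}\label{kt}
\CF(x,t):=\{c:\deg_xU>t_{[U]}\text{ for all }U\in c\},\qquad k^t_\fo(x):=\sum_{c\in\CF(x,t)}(-1)^{|c|}k_{c,\fo}(x).
\end{equation}
The sum is finite by Lemma \ref{lat}(1). The preceding remarks say that
\begin{equation}\label{tT}
k^T_{f,\fo}=k^{t(T)}_\fo\text{ on }H^1,\qquad\text{where }t(T)_\theta:=T(U^0_{|\theta|})-\frac{|\theta|}{n}T(E).
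\end{equation}
The image of the linear map $T\mapsto t(T)$ consists of all $t$ such that $t_\theta$ depends only on $|\theta|$. It will be convenient to allow arbitrary $t\in\BR^\Theta$.

\section{\textbf{Integrability of the modified kernel}}\label{int}

\subsection{An involution on flags}

Fix $x\in H^1$, write $\deg=\deg_x$, and put $w(U):=\dim U\,(n-\dim U)$. For a flag $c$, let $\CL(c)$ be the set of graded subspaces comparable under inclusion with every member of $c$. It is closed under sums and intersections. Define
$$\mu(c)=\mu(c,x):=\min\{\mu\geq0:\deg U\leq\mu\,w(U)\text{ for all }U\in\CL(c)\}.$$
When $\mu(c)>0$, call $U\in\CL(c)$ \emph{critical} if $U\neq0,E$ and $\deg U=\mu(c)w(U)$. By Lemma \ref{lat}(1), $\mu(c)$ is finite, and critical subspaces exist when it is positive.

\begin{lem}\label{inv}
Suppose that $\mu(c)>0$. The critical subspaces are totally ordered. Adding one of them to $c$, or removing one of them from $c$, changes neither $\mu(c)$ nor the set of critical subspaces.
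\end{lem}

\begin{proof}
Put $\phi:=\deg-\mu(c)w$. Let $U$ be critical, $c^+:=c\cup\{U\}$ and $c^-:=c\setminus\{U\}$, so that $U\in\CL(c^+)\subseteq\CL(c)\subseteq\CL(c^-)$. Any $A\in\CL(c^-)\setminus\CL(c^+)$ is incomparable with $U$, so
$$w(A)+w(U)-w(A\cap U)-w(A+U)=2\dim(A/A\cap U)\dim(U/A\cap U)>0 .$$
Since $A\cap U$ and $A+U$ lie in $\CL(c^+)$, Lemma \ref{lat}(3) gives
$$\phi(A)=\phi(A)+\phi(U)<\phi(A\cap U)+\phi(A+U)\leq0 .$$
Hence $\phi\leq0$ on $\CL(c^-)$, and all its zeros there lie in $\CL(c^+)$. As $U$ is one of them, both assertions follow.
\end{proof}

Let $c^*$ be obtained from $c$ by adding the smallest critical subspace if it is absent, and removing it if it is present. By the lemma, $c\mapsto c^*$ is an involution of the set of flags with $\mu(c)>0$. It preserves $\mu$ and changes the parity of $|c|$. The subspace added or removed has degree at least $\mu(c)$.

\subsection{Integrability}

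\begin{thm}\label{conv}
For every $t\in\BR^\Theta$, we have $\sum_{\fo\in\CO}\int_{[H]}|k^t_\fo(x)\chi(x)|\,dx<\infty$.
\end{thm}

Fix $C\geq1$, and call a flag \emph{admissible} for $x$ if all its members have degree $\geq-C$. Implied constants below are independent of $x$ and of the flags. The theorem is the case $\CF=\CF(x,t)$, $C\geq\max|t_\theta|$, of the following proposition.

\begin{prop}\label{main}
\begin{enumerate}
\item Let $\CF$ be a set of flags admissible for $x$. Suppose that two flags which differ by a single member, of degree $>C$, are both in $\CF$ or both outside it. Then, for every $N>0$,
$$\sum_{\fo\in\CO}\Big|\sum_{c\in\CF}(-1)^{|c|}k_{c,\fo}(x)\Big|\ll_N\sum_{c\in\CF}e^{-N\mu(c,x)} .$$
\item Let $\Xi_N(x)$ be the sum of $e^{-N\mu(c,x)}$ over all flags admissible for $x$. For large $N$, the function $\Xi_N|\chi|$ is integrable over $[H]$.
\end{enumerate}
\end{prop}

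\begin{proof}
For (1), pair each $c\in\CF$ such that $\mu(c)>C$ with $c^*\in\CF$, and apply Lemma \ref{est} below.

For (2), let $c$ be standard and admissible for $x$, and write $x=umk$ by the Iwasawa decomposition. Let $h_c(x)$ be the vector with coordinates $\kappa^{-1}\log|m|_B$, where $B$ runs over the non-zero spaces $E_j\cap V$ and $E_j\cap W$. Put $\beta:=C+n^2\mu(c,x)$. By \eqref{deg}, the coordinate of $B\subseteq E_j$ is $\deg(U_{j-1}+B)-\deg U_{j-1}$, which is at most $\beta$ because $U_{j-1}+B\in\CL(c)$. The one or two coordinates attached to $E_j$ have sum $\deg U_j-\deg U_{j-1}\geq-\beta$. Hence
\begin{equation}\label{hc}
\|h_c(x)\|_\infty\leq2\beta=2C+2n^2\mu(c,x).
\end{equation}
Unfold $\int_{[H]}\Xi_N|\chi|$ into a finite sum, over standard $c$, of integrals over $H_c(F)\bs H^1$. Both $|\chi|$ and the modulus character of $H_c$ are exponentials of linear forms in $h_c(x)$, and $M_c(F)\bs M_c(\BA)^1$ has finite volume. By \eqref{hc}, each integral is therefore at most a constant times
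$$\int\exp\Big(\lambda(h)-\frac{N}{2n^2}\|h\|_\infty\Big)\,dh .$$
Here $h$ runs over a real vector space and $\lambda$ is a linear form independent of $N$. This converges for large $N$.
\end{proof}

\begin{lem}\label{est}
Let $c$ be admissible for $x$, and $\mu:=\mu(c,x)$.
\begin{enumerate}
\item If $\mu\leq C$, then $\sum_\fo|k_{c,\fo}(x)|\ll1$.
\item If $\mu>C$, then $\sum_\fo|k_{c^*,\fo}(x)-k_{c,\fo}(x)|\ll_Ne^{-N\mu}$ for every $N$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (2), we may exchange $c$ and $c^*$ so that $c':=c^*=c\setminus\{U_i\}$ with $U_i$ critical. In case (1), put $c':=c$. We may assume that $c$ is standard. Write $x=bk$ with $b=um\in N_c(\BA)M_c(\BA)$. As $k$ varies, the functions $f(k^{-1}\cdot k)$ have bounded Schwartz seminorms, and at the finite places they have a common compact support and a common open group of periods. Our estimates will be uniform on such a family, so we may assume that $x=b$.

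\emph{Step 1: Poisson summation.} We have
$$\fv:=\fs_{c'}/\fu_{c'}=\fv^-\oplus\fv^0\oplus\fv^+,\qquad\fu_c=\fu_{c'}\oplus\fv^+,$$
where $\fv^-$, $\fv^0$ and $\fv^+$ are the parts of $\fs$ lying in $\Hom(E_i,E_{i+1})$, $\bigoplus_j\End(E_j)$ and $\Hom(E_{i+1},E_i)$. In case (1), read $\fv^\pm=0$. The element $b$ preserves the filtration $\fv^+\subseteq\fv^0\oplus\fv^+\subseteq\fv$ and acts on its graded pieces through $m$. Define Bruhat-Schwartz functions on $\fv(\BA)$ and $(\fv^-\oplus\fv^0)(\BA)$ by
$$g_1(Z):=\int_{\fu_{c'}(\BA)}f(Z+Y)\,dY,\qquad g_2(Z^-+Z^0):=\int_{\fu_c(\BA)}f(Z^0+Y)\Psi(\langle Y,Z^-\rangle)\,dY .$$
Then $k_{c',\fo}(b)=|b|_{\fu_{c'}}\sum_Xg_1(b^{-1}Xb)$, summed over the $X=X^-+X^0+X^+\in\fv(F)$ of class $\fo$.

When $X^-=0$, the class of $X$ is that of $X^0$. For fixed $X^0$, Poisson summation in $X^+$ turns the contribution of these terms into
$$\sum_{\xi\in\fv^-(F)}\int_{\fu_c(\BA)}f(b^{-1}(X^0+Y)b)\Psi(\langle Y,\xi\rangle)\,dY .$$
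The terms with $\xi=0$ add up to $k_{c,\fo}(b)$. In the others, substitute $b^{-1}(X^0+Y)b=m^{-1}X^0m+Y'$. Since $\langle Y,\xi\rangle$ depends only on the $\fv^+$-component of $Y$, it differs from $\langle Y',m^{-1}\xi m\rangle$ by a constant. So the term has absolute value $|b|_{\fu_c}|g_2(m^{-1}(\xi+X^0)m)|$. Summing over $\fo$, we get
\begin{equation}\label{split}
\sum_\fo|k_{c',\fo}(b)-k_{c,\fo}(b)|\leq|b|_{\fu_{c'}}\sum_{\substack{X\in\fv(F)\\X^-\neq0}}|g_1(b^{-1}Xb)|+|b|_{\fu_c}\sum_{\substack{X\in(\fv^-\oplus\fv^0)(F)\\X^-\neq0}}|g_2(m^{-1}Xm)| .
\end{equation}
By \eqref{hc}, the two modules are $e^{O(\beta)}$. Choose an integer $\nu\geq1$, depending only on the family of functions, such that $g_1$ and $g_2$ vanish at $Z$ unless $\nu Z^\infty$ is integral, that is, has entries in $\widehat\CO_D$.

\emph{Step 2: lower bounds for rational blocks.} Let $X\neq0$ be an element of $\fs(F)\cap\Hom(E_j,E_{j'})$ such that $\nu(m^{-1}Xm)^\infty$ is integral. Then $\nu X:U_j/U_{j-1}\to U_{j'}/U_{j'-1}$ respects the lattices defined by $x$, and has norm $\rho:=\nu\|(m^{-1}Xm)_\infty\|$. Its kernel $A/U_{j-1}$ and its image $B/U_{j'-1}$ are graded, so $A,B\in\CL(c)$. If $r\geq1$ is its rank, Lemma \ref{lat}(2) gives
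$$r\log\rho\geq\deg U_j+\deg U_{j'-1}-\deg A-\deg B .$$
The right side is always at least $-2\beta$. If $X\in\fv^-$, then $U_j=U_{j'-1}=U_i$ is critical and $A,B$ have dimensions $\dim U_i\mp r$. The right side is then at least $\mu(2w(U_i)-w(A)-w(B))=2\mu r^2$. Thus
\begin{equation}\label{gap}
\rho\geq e^{-2\beta}\ \text{ in all cases},\qquad\rho\geq e^{2\mu}\ \text{ if }X\in\fv^- .
\end{equation}

\emph{Step 3: summation.} Let $y$ be $b$ or $m$. Let $\Lambda$ be the additive group of the $(y^{-1}Xy)_\infty$, for those $X\in\fv(F)$ such that $\nu(y^{-1}Xy)^\infty$ is integral. The first non-zero component among $X^-,X^0,X^+$ is transformed by $y$ as it is by $m$. By \eqref{gap}, the non-zero vectors of $\Lambda$ have norm at least $e^{-2\beta}/\nu$, and those with $X^-\neq0$ have norm at least $e^{2\mu}/\nu$. Put $R_0:=1+\dim_\BQ\fs(F)$. Comparison with an integral over disjoint balls of radius $e^{-2\beta}/(2\nu)$ gives the first of the following bounds, and the second follows for every $R>0$:
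$$\sum_{Z\in\Lambda}(1+\|Z\|)^{-R_0}\ll e^{2\beta R_0},\qquad\sum_{Z\in\Lambda,\,Z^-\neq0}(1+\|Z\|)^{-R_0-R}\ll_Re^{2\beta R_0-2\mu R}.$$
The functions $g_1$ and $g_2$ decay rapidly. So the first bound proves (1). The second shows that the right side of \eqref{split} is $\ll_Re^{O(\beta)-2\mu R}$, with the constant in $O(\beta)$ independent of $R$. Since $\beta=C+n^2\mu$, a large $R$ proves (2).
\end{proof}

\section{\textbf{Exponential polynomial distributions}}\label{dist}

Fix $f$ and $\fo$, and put $J(t):=\int_{[H]}k^t_\fo(x)\chi(x)\,dx$ for $t\in\BR^\Theta$. For a given $t$, the set $\CF(x,\cdot)$ is constant near $t$ unless $\deg_xU=t_{[U]}$ for some $U\neq0,E$, and such $x$ form a null set. By Proposition \ref{main} and dominated convergence, $J$ is continuous. For $\gamma\subseteq\Theta$, let $J_\gamma:=\big(\prod_{\theta\in\gamma}\partial/\partial t_\theta\big)J$, in the sense of distributions.

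\subsection{Homogeneity of the derivatives}

Call $\gamma$ a \emph{chain} if it is the set of types of a standard flag $c_\gamma=\{U_1,\dots,U_{l-1}\}$. Given a chain $\gamma$ and $v\in\BR^\Theta$, let $\ell$ be the function on $[0,n]$ which vanishes at $0$ and $n$, takes the value $v_{[U_i]}$ at $\dim U_i$, and is affine in between. Let $z_1,\dots,z_l$ be its slopes. Define $v^\gamma\in\BR^\Theta$ by $v^\gamma_\theta:=\ell(|\theta|)$, so that $v^\gamma$ agrees with $v$ on $\gamma$. Let $a\in H^1$ act on each $E_i$ by the real scalar $e^{z_i}$, and define a linear form $\lambda_\gamma:\BR^\Theta\to\BC$ by
$$e^{\lambda_\gamma(v)}=|a|_{\fu_{c_\gamma}}\,|a|_{\Lie N_{c_\gamma}}^{-1}\,\chi(a).$$

\begin{lem}\label{hom}
If $\gamma$ is not a chain, then $J_\gamma=0$. If it is a chain, then $J_\gamma(t+v^\gamma)=e^{\lambda_\gamma(v)}J_\gamma(t)$.
\end{lem}

\begin{proof}
Let $\Delta$ be the product of the forward difference operators of step $\varepsilon>0$ in the variables $t_\theta$, $\theta\in\gamma$. Since $\varepsilon^{-|\gamma|}\Delta J\to J_\gamma$ as $\varepsilon\to0$, it is enough to prove the assertions for $\Delta J$.

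The members of a flag have distinct types. Hence \eqref{kt} shows that $\Delta k^t_\fo(x)$ is the sum of $(-1)^{|c|-|\gamma|}k_{c,\fo}(x)$ over those $c\in\CF(x,t)$ which have, for each $\theta\in\gamma$, a member of type $\theta$ and degree at most $t_\theta+\varepsilon$. This sum is empty unless $\gamma$ is a chain. In that case, let $S^t(x)$ be the part of it with $c\supseteq c_\gamma$, so that
$$\Delta k^t_\fo(x)=\sum_{\delta\in H_{c_\gamma}(F)\bs H(F)}S^t(\delta x).$$
For $C\geq\varepsilon+\max|t_\theta|$, Proposition \ref{main}(1) applies to each summand, and gives $\sum_\delta|S^t(\delta x)|\ll\Xi_N(x)$. Moreover $S^t$ is left $N_{c_\gamma}(\BA)$-invariant, because $N_{c_\gamma}\subseteq N_c$ for $c\supseteq c_\gamma$. We may therefore unfold:
$$\Delta J(t)=\int_{N_{c_\gamma}(\BA)M_{c_\gamma}(F)\bs H^1}S^t(x)\chi(x)\,dx .$$

Let $c\supseteq c_\gamma$. The element $a$ preserves each $U\in c$, and $\deg_{ax}U=\deg_xU+\ell(\dim U)$ by \eqref{deg}. It acts trivially on $\fs_{c_\gamma}/\fu_{c_\gamma}$, and $\fu_{c_\gamma}\subseteq\fu_c\subseteq\fs_c\subseteq\fs_{c_\gamma}$, so $k_{c,\fo}(ax)=|a|_{\fu_{c_\gamma}}k_{c,\fo}(x)$. Therefore $S^{t+v^\gamma}(ax)=|a|_{\fu_{c_\gamma}}S^t(x)$. Substitute $ax$ for $x$ in the integral for $\Delta J(t+v^\gamma)$. The Jacobian is $|a|^{-1}_{\Lie N_{c_\gamma}}$, and the lemma follows.
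\end{proof}

\subsection{Dependence on the truncation parameter}

Let $\CE$ be the space spanned by the functions $e^{\lambda_\gamma(t(T))}\pi(T)$ on $\fa_0$, where $\gamma$ is a chain and $\pi$ a polynomial of degree less than $n$. It is finite-dimensional and independent of $f$ and $\fo$.

\begin{thm}\label{exppol}
The function $T\mapsto J^T_\fo(\eta,s,f)$ and its sum over $\fo\in\CO$ belong to $\CE$. If $p=q$ and $s=0$, their purely polynomial parts have degree at most $p-1$. If moreover $\fo$ consists of invertible matrices, $J^T_\fo(\eta,0,f)$ is a polynomial in $T$.
\end{thm}

\begin{proof}
Write $\partial_v$ for the derivative along $v$. Lemma \ref{hom} gives $\partial_{v^\gamma}J_\gamma=\lambda_\gamma(v)J_\gamma$ for a chain $\gamma$. Since $v-v^\gamma$ vanishes on $\gamma$,
$$(\partial_v-\lambda_\gamma(v))J_\gamma=\sum_{\theta\notin\gamma}(v_\theta-v^\gamma_\theta)J_{\gamma\cup\{\theta\}} .$$
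Let $\CV_j$ be the span of the $J_\gamma$ with $|\gamma|\geq j$. These spaces are finite-dimensional and stable under the commuting operators $\partial_v$, with $J\in\CV_0$ and $\CV_n=0$. Each $\CV_j/\CV_{j+1}$ is spanned by joint eigenvectors, with eigenvalues $\lambda_\gamma$, $|\gamma|=j$. Decompose $\CV_0$ into joint generalised eigenspaces $\CV(\lambda)$. Every $\partial_v-\lambda(v)$ maps $\CV(\lambda)\cap\CV_j$ into $\CV(\lambda)\cap\CV_{j+1}$, so any product of $n$ such operators kills $\CV(\lambda)$. Thus $\CV(\lambda)$ consists of products of $e^\lambda$ with polynomials of degree less than $n$. By \eqref{tT}, $J^T_\fo(\eta,s,f)$ lies in $\CE$.

Now let $p=q$ and $s=0$, and put $\epsilon(U):=\dim U\cap V-\dim U\cap W$. Counting dimensions in each block, as in \cite[Lemma 5.5]{Li}, gives
$$\lambda_\gamma(v)=-\kappa\sum_{i<j}\epsilon(E_i)\epsilon(E_j)(z_i-z_j)=\kappa\sum_{i=1}^{l-1}\epsilon(U_i)^2(z_i-z_{i+1}).$$
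The differences $z_i-z_{i+1}$ can be prescribed freely, even with $v$ of the form $t(T)$. So $\lambda_\gamma$ is zero if $c_\gamma$ is balanced, and otherwise it is non-zero as a function of $T$. A balanced flag has at most $p-1$ members. Hence $\CV(0)\cap\CV_p=0$, which gives the bound on the degree.

If $\fo$ consists of invertible matrices, every graded subspace stable under an element of $\fo$ is balanced. Then only balanced flags contribute to \eqref{kt}, so $J_\gamma=0$ for all other $\gamma$, and $\CV_0=\CV(0)$.

The assertions on the sum over $\fo$ follow from Theorem \ref{conv}, since a finite-dimensional space of functions is closed under pointwise limits.
\end{proof}

\section{\textbf{The infinitesimal trace formula}}\label{trace}

\begin{thm}\label{tf}
For all $T\in\fa_0$ and $x\in H^1$, we have $\sum_\fo k^T_{f,\fo}(x)=\sum_\fo k^T_{\hat f,\fo}(x)$. Moreover,
$$\sum_{\fo\in\CO}J_\fo(\eta,s,f)=\sum_{\fo\in\CO}J_\fo(\eta,s,\hat f),$$
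and both sums converge absolutely.
\end{thm}

\begin{proof}
For a flag $c$, put $f_c(Z):=\int_{\fu_c(\BA)}f(Z+Y)\,dY$ on $(\fs_c/\fu_c)(\BA)$. Since $\fu_c^\perp=\fs_c$, the form $\langle\cdot,\cdot\rangle$ is non-degenerate on $\fs_c/\fu_c$, and Fourier inversion shows that $(\hat f)_c$ is the Fourier transform of $f_c$. By Poisson summation,
$$\sum_\fo k_{c,\fo}(1)=\sum_{X\in(\fs_c/\fu_c)(F)}f_c(X)$$
is unchanged when $f$ is replaced by $\hat f$. Conjugation by $x$ commutes with the Fourier transform, so the same holds for $\sum_\fo k_{c,\fo}(x)$. The first assertion follows from \eqref{kt}.

By Theorem \ref{conv}, we obtain $\sum_\fo J^T_\fo(\eta,s,f)=\sum_\fo J^T_\fo(\eta,s,\hat f)$ for every $T$, with absolute convergence. The constant term is a linear form on the finite-dimensional function space $\CE$, hence a finite linear combination of evaluations. Applying this combination to both sides finishes the proof.
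\end{proof}

\section{\textbf{Weighted orbital integrals}}\label{woi}

Let $p=q$ and $s=0$, and let $\fo$ be regular semi-simple. This means that its reduced characteristic polynomial is separable. As this polynomial is even, the elements of $\fo$ are invertible. They form one $H(F)$-orbit: each is conjugate to a matrix $\left(\begin{smallmatrix}0&1\\Z&0\end{smallmatrix}\right)$, and matrices $Z\in GL_p(D)$ with the same separable reduced characteristic polynomial are conjugate.

For $X\in\fo$, the commutant of $X$ in $\End_D(E)$ is the \'etale algebra $F[X]$. So the centraliser $H_X$ is the torus $F[X^2]^\times$, and the $X$-stable graded subspaces are the images of the idempotents of $F[X^2]$. They are the sums $E_I:=\bigoplus_{i\in I}E_i$ for a decomposition $E=E_1\oplus\dots\oplus E_l$. Choose $X_1\in\fo$ for which the $E_i$ are the blocks of a standard flag, with stabiliser $P_1$ in $G$. In the language of \cite{Li}, $X_1$ is elliptic relative to $P_1$.

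Let $A^\infty_{P_1}\simeq\fa_{P_1}$ be the group acting on each $E_i$ by a positive real scalar. Measures are chosen compatibly with $\fa_{P_1}=\fa_{P_1}^G\oplus\fa_G$ and $H(\BA)=H^1\times A_G^\infty$. Let $v_{P_1}(x)$ be the volume of the projection to $\fa^G_{P_1}$ of the convex hull of the points $-H_Q(x)$, where $Q$ runs over the parabolic subgroups of $G$ with Levi factor $M_{P_1}$.

\begin{thm}[{cf.\ \cite[Theorem 9.2]{Li}}]
We have
$$J_\fo(\eta,0,f)=\vol(A^\infty_{P_1}H_{X_1}(F)\bs H_{X_1}(\BA))\int_{H_{X_1}(\BA)\bs H(\BA)}f(x^{-1}X_1x)\,v_{P_1}(x)\,\eta(\Nrd x)\,dx .$$
\end{thm}

\begin{proof}
By Theorem \ref{exppol}, the left side is $\int_{[H]}k^0_\fo\chi$. As in \cite[\S8]{Ar78} and \cite[\S8]{Li}, we pass to a second kernel:
$$j_c(x):=\sum_{X\in\fo\cap\fs_c(F)}f(x^{-1}Xx),\qquad j(x):=\sum_{c\in\CF(x,0)}(-1)^{|c|}j_c(x).$$

Let $X\in\fo\cap\fs_c(F)$, and consider the map $N_c\to X+\fu_c$, $u\mapsto u^{-1}Xu$. It is injective because $H_X$ is a torus. Its image is closed, as is every orbit of a unipotent group in an affine variety \cite[Proposition 4.10]{Bo91}. Both sides have the same dimension because $c$ is balanced. So the map is an isomorphism of affine spaces over $F$. Its Jacobian is a constant in $F^\times$, so it preserves adelic measures. Writing $[N_c]:=N_c(F)\bs N_c(\BA)$, we get
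\begin{equation}\label{av}
\int_{[N_c]}\sum_{Y\in\fu_c(F)}f((ux)^{-1}(X+Y)ux)\,du=\int_{\fu_c(\BA)}f(x^{-1}(X+Y)x)\,dY .
\end{equation}
In particular, the average of $j_c$ over $[N_c]$ is $k_{c,\fo}$.

Group the terms of $j$ and $k^0_\fo$ into single flags $c$ with $\mu(c)\leq1$ and pairs $c^*\subset c$ with $\mu(c)>1$. By \eqref{deg}, left translation by $N_c(\BA)$ changes no degree in $\CL(c)$. It thus affects neither $\mu(c,x)$ nor the occurrence of a given group. Unfold each kind of group to $H_c(F)\bs H^1$ with $c$ standard, and integrate first over $[N_c]$. As $N_{c^*}$ is normal in $N_c$, \eqref{av} shows that $j$ and $k^0_\fo$ give the same result.

To justify this unfolding for $j$, apply \eqref{av} to $|f|$. The average of $|j_{c^*}-j_c|$ over $[N_{c^*}]$ is at most the first term on the right of \eqref{split}, formed with $|f|$. Our bound for that term, like Lemma \ref{est}(1), used only the decay and support of $f$. So the absolute value of each group has average $O(e^{-N\mu(c,x)})$ over $[N_c]$, and Proposition \ref{main}(2) applies. Hence $j$ is integrable, also when formed with $|f|$, and $J_\fo(\eta,0,f)=\int_{[H]}j\chi$.

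The coefficient of $f(x^{-1}Xx)$ in $j(x)$ is the sum of $(-1)^{|c|}$ over the $X$-stable flags in $\CF(x,0)$. Lemma \ref{inv} remains valid if one uses only $X$-stable graded subspaces, since these are closed under sums and intersections. If one of them has positive degree, then $\mu>0$ for every flag in the sum, and the involution shows that the coefficient is $0$. Otherwise only the empty flag occurs, and the coefficient is $1$. (This is the semistability condition for Hitchin pairs; cf.\ \cite{CLau}.) Denote the coefficient for $X=X_1$ by $\sigma(x)$. Since it is non-negative, the integrability of $j$ for $|f|$ allows us to unfold:
$$J_\fo(\eta,0,f)=\int_{H_{X_1}(F)\bs H^1}f(x^{-1}X_1x)\,\sigma(x)\,\eta(\Nrd x)\,dx .$$

The two components of an element of $H_{X_1}(\BA)$ are conjugate, so $\eta\circ\Nrd$ is trivial on this group. By \eqref{deg}, $\sigma$ is left invariant under $H_{X_1}(\BA)^1$. It remains to see that the integral of $\sigma(ax)$ over $a\in A^\infty_{P_1}\cap H^1$ is $v_{P_1}(x)$ for $x\in H^1$. By \eqref{deg}, it is the volume of
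$$\{z\in\fa^G_{P_1}:z(E_I)\leq-\deg_xE_I\text{ for all }I\}.$$
We use the following theorem of Edmonds \cite{Ed}. Let $g$ be a submodular function on the subsets of $\{1,\dots,l\}$, vanishing on the empty set and on the whole set. Then the set of $y\in\BR^l$ with $\sum_iy_i=0$ and $\sum_{i\in I}y_i\leq g(I)$ for all $I$ is the convex hull of the points at which equality holds along a maximal chain of subsets. By Lemma \ref{lat}(3), this applies to $g(I)=-\deg_xE_I$ and $y_i=z(E_i)$. By \eqref{HP}, the points in question are the $-H_Q(x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar78} J. Arthur, \emph{A trace formula for reductive groups I: terms associated to classes in $G(\BQ)$}, Duke Math. J. 45 (1978), 911--952.

\bibitem{Ar81} J. Arthur, \emph{The trace formula in invariant form}, Ann. of Math. 114 (1981), 1--74.

\bibitem{AK} M. Asgari and K. Kaveh, \emph{On combinatorics of the Arthur trace formula, convex polytopes, and toric varieties}, arXiv:2103.16837.

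\bibitem{BCZ} R. Beuzart-Plessis, P.-H. Chaudouard and M. Zydor, \emph{The global Gan-Gross-Prasad conjecture for unitary groups: the endoscopic case}, Publ. Math. IH\'ES 135 (2022), 183--336.

\bibitem{Bo63} A. Borel, \emph{Some finiteness properties of adele groups over number fields}, Publ. Math. IH\'ES 16 (1963), 5--30.

\bibitem{Bo91} A. Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{Ch02} P.-H. Chaudouard, \emph{La formule des traces pour les alg\`ebres de Lie}, Math. Ann. 322 (2002), 347--382.

\bibitem{Ch18} P.-H. Chaudouard, \emph{Sur une variante des troncatures d'Arthur}, in Geometric aspects of the trace formula, Springer, 2018; arXiv:1612.04411.

\bibitem{Ch20} P.-H. Chaudouard, \emph{On the fine expansion of the unipotent contribution of the Guo-Jacquet trace formula}, Pacific J. Math. 305 (2020); arXiv:1908.00961.

\bibitem{CLau} P.-H. Chaudouard and G. Laumon, \emph{Le lemme fondamental pond\'er\'e I: constructions g\'eom\'etriques}, Compos. Math. 146 (2010); arXiv:0902.2684.

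\bibitem{CLi} P.-H. Chaudouard and H. Li, \emph{Une formule des traces pour les espaces sym\'etriques. Le cas de Guo-Jacquet}, arXiv:2602.06617.

\bibitem{Ed} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial structures and their applications, Gordon and Breach, 1970, 69--87.

\bibitem{Gr} D. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. 59 (1984), 600--634.

\bibitem{Guo} J. Guo, \emph{On a generalization of a result of Waldspurger}, Canad. J. Math. 48 (1996), 105--142.

\bibitem{IY} A. Ichino and S. Yamana, \emph{Periods of automorphic forms: the case of $GL_{n+1}\times GL_n$}, Compos. Math. 151 (2015), 665--712.

\bibitem{Laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et conjecture de Ramanujan-Petersson}, Ast\'erisque 243 (1997).

\bibitem{Li} H. Li, \emph{An infinitesimal variant of the Guo-Jacquet trace formula. I: The case of $(GL_{2n,D},GL_{n,D}\times GL_{n,D})$}, Doc. Math. 27 (2022), 315--381; arXiv:1904.07102.

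\bibitem{St} U. Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie quadratischer Formen}, Arch. Math. 27 (1976), 604--610.

\bibitem{We} L. Weng, \emph{Arthur's periods, regularized integrals and refined structures of non-abelian $L$-functions}, arXiv:math/0505016.

\bibitem{Yu} H. Yu, \emph{A coarse geometric expansion of a variant of Arthur's truncated traces and some applications}, arXiv:2109.10245.

\bibitem{Zy} M. Zydor, \emph{La variante infinit\'esimale de la formule des traces de Jacquet-Rallis pour les groupes lin\'eaires}, J. Inst. Math. Jussieu 17 (2018), 735--783.

\end{thebibliography}

\end{document}
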